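\documentclass[10pt,journal,letterpaper,twocolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\rank}{rank}
\newcommand{\F}{\mathbb{F}}
\allowdisplaybreaks

\title{Aligning Interference Locally: Index Codes from the Quantum Local Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If every receiver of an index coding problem lacks at most $d$ messages
besides the one it requests, a maximum distance separable (MDS) code
achieves broadcast rate $d+1$. This paper studies how far interference
alignment can lower this rate. Suppose that each interfering message at
a receiver conflicts with at most $\lambda$ other interfering messages
at that receiver. It is shown that vector linear codes achieve rate
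$O(\lambda+d/\ln d)$ over every field, however many receivers request
or lack each message. In the worst case, the bound obtained is within a
factor $e$ of the best linear rate, and it is asymptotically exact,
equal to $(1+o(1))d/\ln d$, when $\lambda=o(d/\ln d)$. The precoders act
on overlapping factors of a tensor product, and the interference is
bounded by the quantum Lov\'asz local lemma. The scheme is then used to
settle, for groupcast traffic, whether vector codes can outperform
scalar codes on random instances. With $K$ messages and sufficiently
many receivers per message, scalar linear codes are asymptotically no
better than MDS codes on almost every instance, whereas vector linear
codes gain a factor of order $\log K$.
\end{abstract}

\section{Introduction}
Side information at the receivers allows one broadcast transmission to
serve many users. Index coding \cite{BirkKol,BBJK} is the basic model of
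this effect. Each receiver requests one message and already knows some
of the others, and the remaining messages act as interference. The
figure of merit is the broadcast rate, i.e., the number of transmitted
symbols per message symbol \cite{AHLSW,BKL}. The problem is called
unicast when each message has one intended receiver, and groupcast in
general. Linear index codes are interference alignment schemes
\cite{MCJ}, and they also provide degrees of freedom (DoF) in wireless
networks whose transmitters know only the topology \cite{JafarTIM}.

When every receiver has at most $d$ interfering messages, an MDS code
achieves rate $d+1$ without aligning any interference \cite{BirkKol}.
References \cite{SDL1,SDL2} have combined MDS coding with coloring.
References \cite{BKL,MCJ} have characterized the instances of rate two,
in which all the interference at each receiver can be aligned. Between
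these two extremes, few conditions are known that guarantee a gain from
alignment.

For unicast instances with symmetric side information, such guarantees
follow from coloring the conflict graph, whose maximum degree is then
$d$. If this graph has no triangles, $(1+o(1))d/\ln d$ colors suffice
\cite{Johansson,Molloy}. If each edge lies in at most $\lambda\ge1$
triangles, reference \cite{AKS} gives $O(d/\ln(2d/\lambda))$ colors. A
linear dependence was conjectured by Vu \cite{Vu}: $(\zeta+o(1))d$
colors should suffice when any two vertices have at most $\zeta d$
common neighbors. Reference \cite{BDMW} has obtained
$(\zeta^{1/32}+o(1))d$ for small $\zeta$. Fractional colorings of weight
$O(d/\ln d)$ also exist for triangle-free $d$-degenerate graphs
\cite{Martinsson}, and reference \cite{ADN} has found the sharp constant
for girth at least five. These results do not extend to groupcast
instances, where $d$ bounds neither the degree nor the degeneracy of the
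conflict graph.

A related question is whether elaborate codes help on typical instances.
Scalar linear codes for random unicast instances were studied in
\cite{HL}, and references \cite{GRW,ABGMM} have shown that, in the dense
case, they improve on clique covering by at most a constant factor.
Vector and nonlinear codes can be much better than scalar linear codes
\cite{LS,AHLSW,BukhCox}, but these separations use specially designed
instances. This leaves open whether an unbounded gain can occur on
random instances.

Our main tool comes from quantum satisfiability. Reference \cite{QLLL}
has shown that the Lov\'asz local lemma remains true when events are
replaced by subspaces and probability by relative dimension. References
\cite{SMLM,HLSZ} have studied the tightness of such bounds for generic
subspaces supported on overlapping factors of a tensor product.
Precoders with a tensor product structure have also been used to align
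interference in distributed storage \cite{CHJL}.

Coloring keeps conflicting messages in separate dimensions. In this
work, we instead let conflicting messages share factors of a tensor
product, and give disjoint factors to messages that do not conflict. The
latter then overlap by a fixed amount, whatever precoders they use, and
the local lemma shows that this leaves a small part of the signal space
free at each receiver. The shared factors allow the desired signal to be
steered out of the interference. Suppose that each interferer conflicts
with at most $\lambda$ other interferers of the same receiver. We show
that the worst-case linear broadcast rate is
\begin{equation}
\Theta\left(\lambda+\frac{d}{\ln d}\right)
\end{equation}
over every field, and that it is $(1+o(1))d/\ln d$ when
$\lambda=o(d/\ln d)$. Index codes thus attain, up to a factor $e$, the
linear dependence that Vu conjectured for colorings, and they do so for
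arbitrary groupcast traffic.

We then turn to random instances in which each of $K$ messages has $k$
intended receivers. We show that rate $(1+o(1))d/\ln d$ is achievable
over a wide range of $k$. For large $k$ in this range, scalar linear
codes, and vector linear codes of moderate sub-packetization, need rate
$(1-o(1))d$. This answers the question above in the affirmative for
groupcast traffic, with a gain of order $\log K$. The unicast case $k=1$
is not resolved by our results.

In what follows, bold capital letters denote matrices, and
$[K]=\{1,\ldots,K\}$. For matrices ${\bf V}_j$ with the same number of
rows, ${\bf V}_S$ is their concatenation over $j\in S$. For subspaces
$V_j$, we write $V_S=\sum_{j\in S}V_j$. The subgraph of $G$ induced on
$S$ is $G[S]$, and $l\sim j$ means that $l$ and $j$ are adjacent. The
algebraic closure of a field $\F$ is $\overline{\F}$.

Section \ref{sec:model} describes the model. Section \ref{sec:worst}
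presents the scheme and determines its worst-case performance. Section
\ref{sec:random} treats random instances, and Section
\ref{sec:conclusion} gives concluding remarks.

\section{System Model}\label{sec:model}
\subsection{Index Coding with Bounded Interference}
There are $K$ independent messages of equal size and finitely many
receivers. Receiver $r$ requests message $i(r)$, has an interference set
$S_r\subseteq[K]\setminus\{i(r)\}$, and knows all messages outside
$S_r\cup\{i(r)\}$. Every message is requested at least once. The
broadcast rate $\beta$ is the infimum, over all codes that allow every
receiver to decode, of the ratio of the broadcast length to the message
length.

An $(N,T)$ linear code over a field $\F$ encodes messages
${\bf x}_j\in\F^T$ as $\sum_j{\bf V}_j{\bf x}_j$, where
${\bf V}_j\in\F^{N\times T}$ and
\begin{equation}
\rank[{\bf V}_{i(r)}~{\bf V}_{S_r}]=T+\rank{\bf V}_{S_r}
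\label{eq:decode}
\end{equation}
for all $r$. Equivalently, the column spaces $V_j$ have dimension $T$
and $V_{i(r)}\cap V_{S_r}=\{0\}$. We call $T$ the sub-packetization, and
the code is scalar if $T=1$. The linear broadcast rate $\beta_\F$ is the
infimum of $N/T$. For finite $\F$ we have $\beta\le\beta_\F$.

The entries of a code over $\overline{\F}$ lie in an extension of $\F$
of some finite degree $s$. Regarding its subspaces as spaces over $\F$
gives an $(sN,sT)$ code, so $\beta_\F=\beta_{\overline{\F}}$.

The {\it conflict graph} $G$ is the undirected graph on $[K]$ with an
edge $\{i(r),j\}$ for every receiver $r$ and every $j\in S_r$. For
integers $0\le\lambda<d$, a {\it $(d,\lambda)$-instance} is one in
which, for every $r$, $|S_r|\le d$ and $G[S_r]$ has maximum degree at
most $\lambda$. The degrees of $G$ itself are unrestricted. We denote by
$B(d,\lambda)$ and $B_\F(d,\lambda)$ the suprema of $\beta$ and
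$\beta_\F$ over all $(d,\lambda)$-instances. Assigning to the messages
the columns of a Vandermonde matrix with $d+1$ rows gives the MDS bound
$B_\F(d,\lambda)\le d+1$.

\subsection{Random Groupcast Instances}
In the ensemble $\mathcal{R}(K,k,d)$, each of the $K$ messages is
requested by $k$ receivers. The $kK$ interference sets are independent,
and $S_r$ is uniform among the $d$-element subsets of
$[K]\setminus\{i(r)\}$. This models retransmission to users who have
each lost a few packets of an earlier broadcast. An event holds with
high probability if its probability tends to one as $K\to\infty$.

\section{Interference Alignment with Few Local Conflicts}\label{sec:worst}
In this section, we determine $B_\F(d,\lambda)$ to within a factor $e$.
The function $b(1-1/b)^d$ increases from $0$ to $\infty$ on $b\ge1$, so
there is a unique $\rho_d>1$ with
\begin{equation}
\rho_d\left(1-1/\rho_d\right)^d=1.\label{eq:rho}
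\end{equation}
As $d\to\infty$ we have $\rho_d\to\infty$. Taking logarithms gives
$\rho_d\ln\rho_d=(1+o(1))d$, and hence $\rho_d=(1+o(1))d/\ln d$.

We begin with a lower bound, which serves as the benchmark for the
scheme. It uses Zykov's recursive construction \cite{Zykov}, a version
of which is applied to fractional coloring in \cite{BFSSZ}.

\begin{proposition}\label{prop:lower}
For $0\le\lambda<d$ and every field $\F$, we have
$B(d,\lambda)\ge\lambda+2$ and
$B_\F(d,\lambda)\ge\max\{\lambda+2,\rho_d\}$.
\end{proposition}
\begin{IEEEproof}
The unicast instance with $\lambda+2$ messages and no side information
is a $(d,\lambda)$-instance, and it has $\beta=\beta_\F=\lambda+2$.

For the other bound, let $\mathcal{I}_0$ have one message and one
receiver. To form $\mathcal{I}_{n+1}$, take $d$ disjoint copies of
$\mathcal{I}_n$, keeping their interference sets. For every set $S$
consisting of one message from each copy, add a new message, requested
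by a new receiver with interference set $S$. No edge joins two copies,
and every new edge contains a new message. By induction, each
$\mathcal{I}_n$ is therefore a $(d,0)$-instance. Its linear broadcast
rate $b_n$ is nondecreasing in $n$ and lies in $[1,d+1]$.

Consider an $(N,T)$ code for $\mathcal{I}_{n+1}$, a subspace
$L\subseteq\F^N$, and one of the copies. Let $T'$ be the minimum of
$\dim(V_j\cap L)$ over the messages of this copy. If $T'>0$, choosing a
$T'$-dimensional subspace of each $V_j\cap L$ gives a $(\dim L,T')$ code
for $\mathcal{I}_n$. Thus $T'\le(\dim L)/b_n$ in all cases, and some
message $j$ of the copy satisfies
\begin{equation}
\dim(L+V_j)\ge(1-1/b_n)\dim L+T.
\end{equation}
Starting from $L=\{0\}$ and using the $d$ copies in turn, we obtain a
set $S$, with one message from each copy, such that
\begin{equation}
\dim V_S\ge Tb_n\left(1-(1-1/b_n)^d\right).
\end{equation}
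Some receiver has interference set $S$, so $N\ge T+\dim V_S$. It follows
that
\begin{equation}
b_{n+1}\ge b_n+1-b_n(1-1/b_n)^d.
\end{equation}
The limit $b$ of $b_n$ therefore satisfies $b(1-1/b)^d\ge1$, which means
$b\ge\rho_d$.
\end{IEEEproof}

\subsection{General Groupcast Instances}
We first describe the subspaces used by the scheme. Fix $t\in(0,1)$ and
a graph $\Gamma$. By a clique we mean a nonempty set of pairwise
adjacent vertices, so single vertices are included.

A {\it $t$-arrangement} on $\Gamma$ assigns to each clique $C$ a nonzero
finite-dimensional vector space $E_C$, called a register. Put
\begin{equation}
E=\bigotimes_CE_C,\qquad E^{(j)}=\bigotimes_{C\ni j}E_C.
\end{equation}
The arrangement also assigns to each vertex $j$ a subspace
$U_j\subseteq E^{(j)}$ with $\dim U_j\le t\dim E^{(j)}$. With the tensor
factors put in their proper order, this defines
\begin{equation}
V_j=U_j\otimes\bigotimes_{C\not\ni j}E_C\subseteq E.
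\end{equation}
The fraction of $E$ left free by a set $A$ of vertices is
\begin{equation}
\kappa(A)=1-\frac{\dim V_A}{\dim E}.
\end{equation}
An empty tensor product is the ground field.

Nonadjacent vertices share no register. The next lemma is the quantum
local lemma of \cite{QLLL}, stated for sums of subspaces. Since we use
it over arbitrary fields, its proof is recalled in Appendix
\ref{app:lll}.

\begin{lemma}\label{lem:lll}
Let $\Gamma$ have vertex set $S$, and let $x_j\in[0,1)$ satisfy
$t\le x_j\prod_{l\sim j}(1-x_l)$ for all $j\in S$. Then every
$t$-arrangement on $\Gamma$ has $\kappa(S)\ge\prod_{j\in S}(1-x_j)$.
\end{lemma}

Our main result is that it suffices to verify the local lemma separately
within each interference set.

\begin{theorem}\label{thm:main}
Let $t\in(0,1)$. Suppose that for each receiver $r$ there are numbers
$x_{r,j}\in[0,1)$, $j\in S_r$, such that
\begin{align}
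t&\le x_{r,j}\prod_{l\in S_r:\,l\sim j}(1-x_{r,l})
\quad\text{for all }j\in S_r,\label{eq:cond1}\\
t&\le\prod_{j\in S_r}(1-x_{r,j}).\label{eq:cond2}
\end{align}
Then $\beta_\F\le1/t$ for every field $\F$.
\end{theorem}
\begin{IEEEproof}
We may assume that $\F$ is algebraically closed. Since the hypotheses
are preserved when $t$ is decreased, we may also assume that $t$ is
rational. Fix $\epsilon\in(0,t)$.

{\it Choice of the register size:}
Let $\kappa_r^*$ be the infimum of $\kappa(S_r)$ over all
$t$-arrangements on $G[S_r]$, with registers of any dimensions. By Lemma
\ref{lem:lll}, \eqref{eq:cond1} and \eqref{eq:cond2}, we have
$\kappa_r^*\ge t$. For each $r$, choose a $t$-arrangement
$\mathcal{A}_r$ on $G[S_r]$ whose value $\kappa_r=\kappa(S_r)$ satisfies
\begin{equation}
t\le\kappa_r^*\le\kappa_r\le\kappa_r^*+\epsilon.\label{eq:near}
\end{equation}

Let $q$ be a common multiple of the denominator of $t$ and of all
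register dimensions in these finitely many arrangements. Tensor each
register with an auxiliary space so that its dimension becomes $q$, and
tensor each $U_j$ with the auxiliary spaces of its registers. No
relative dimension changes. We may thus assume that every register of
every $\mathcal{A}_r$ is $\F^q$.

{\it The precoders:}
Now attach a register $\F^q$ to every clique of the whole conflict graph
$G$. Let $E$ be their tensor product, let $N=\dim E$, and let
$n_j=\dim E^{(j)}$. Since $\{j\}$ is a clique, $tn_j$ is an integer. For
matrices ${\bf A}_j\in\F^{n_j\times tn_j}$ to be chosen, define
\begin{equation}
{\bf M}_j={\bf A}_j\otimes{\bf I}_{N/n_j}\in\F^{N\times tN}.
\label{eq:precoder}
\end{equation}
Here ${\bf A}_j$ maps into $E^{(j)}$, and the identity acts on the
registers whose cliques do not contain $j$.

{\it Bounding the interference:}
Fix a receiver $r$. For each clique $C'$ of $G[S_r]$, merge into one
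register all the registers whose cliques $C$ satisfy $C\cap S_r=C'$. For
$j\in S_r$, the merged registers with $C'\ni j$ make up exactly
$E^{(j)}$. Hence the column spaces of the matrices ${\bf M}_j$,
$j\in S_r$, form a $t$-arrangement on $G[S_r]$, tensored with the
registers whose cliques are disjoint from $S_r$. By the definition of
$\kappa_r^*$,
\begin{equation}
\rank{\bf M}_{S_r}\le(1-\kappa_r^*)N\label{eq:interf}
\end{equation}
for {\it every} choice of ${\bf A}_1,\ldots,{\bf A}_K$.

{\it Separating the desired signal:}
Let $i=i(r)$. We show that {\it some} choice of the matrices, which may
depend on $r$, gives
\begin{equation}
\rank[{\bf M}_i~{\bf M}_{S_r}]\ge(1-\kappa_r^*+t-\epsilon)N.
\label{eq:total}
\end{equation}
Vertex $i$ is adjacent to all of $S_r$. Therefore
$C'\mapsto C'\cup\{i\}$ maps the cliques of $G[S_r]$ injectively to
cliques of $G$ containing $i$. Identify the register of $C'$ in
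$\mathcal{A}_r$ with the register of $C'\cup\{i\}$ in $E$.

For $j\in S_r$, take the subspace $U_j$ of $\mathcal{A}_r$ and tensor it
with all the remaining registers of $E^{(j)}$. The result has dimension
at most $tn_j$, so we can choose ${\bf A}_j$ to have this column space.
Every register used by $\mathcal{A}_r$ is a factor of $E^{(i)}$. The
column space of ${\bf M}_{S_r}$ is consequently
\begin{equation}
L\otimes\bigotimes_{C\not\ni i}E_C
\end{equation}
for a subspace $L\subseteq E^{(i)}$ of dimension $(1-\kappa_r)n_i$.
Since $\kappa_r\ge t$, we can choose the $tn_i$ columns of ${\bf A}_i$
to be linearly independent modulo $L$. The rank in \eqref{eq:total} is
then $(1-\kappa_r+t)N$, and \eqref{eq:total} follows from
\eqref{eq:near}.

{\it Serving all receivers at once:}
Regard the entries of ${\bf A}_1,\ldots,{\bf A}_K$ as variables. For
each $r$, the previous step provides a minor that is a nonzero
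polynomial, and whose nonvanishing implies \eqref{eq:total}. The product
of these minors is a nonzero polynomial over an infinite field. Hence a
single choice of the matrices satisfies \eqref{eq:total} for all $r$.
Inequality \eqref{eq:interf} holds for this choice as well, so that
\begin{equation}
\rank[{\bf M}_{i(r)}~{\bf M}_{S_r}]-\rank{\bf M}_{S_r}\ge T
\label{eq:margin}
\end{equation}
for all $r$, where $T=\lceil(t-\epsilon)N\rceil$.

Finally, set ${\bf V}_j={\bf M}_j{\bf B}_j$ with
${\bf B}_j\in\F^{tN\times T}$. By \eqref{eq:margin}, for each $r$ some
${\bf B}_{i(r)}$ makes the columns of ${\bf V}_{i(r)}$ linearly
independent modulo the column space of ${\bf M}_{S_r}$. Multiplying the
corresponding minors again, we find ${\bf B}_1,\ldots,{\bf B}_K$ that do
this for all $r$. The column space of ${\bf V}_{S_r}$ lies in that of
${\bf M}_{S_r}$, so \eqref{eq:decode} holds. We have obtained a code
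with $N/T\le1/(t-\epsilon)$, and letting $\epsilon\to0$ completes the
proof.
\end{IEEEproof}

\begin{remark}
The choices used to prove \eqref{eq:total} for different receivers need
not be compatible. They only show that certain polynomials are nonzero.
The alignment in \eqref{eq:interf} is enforced by the form of
\eqref{eq:precoder} and imposes no equations on the matrices
${\bf A}_j$. This is why the number of receivers does not enter the
rate. \hfill$\blacksquare$
\end{remark}

\begin{remark}
As an example, let $d=2$, $\lambda=0$ and $t=3/8$. Two interferers share
no register, so they leave a fraction $(5/8)^2=25/64$ of the space free,
which is more than the desired signal needs. Two subspaces of the same
size in general position would leave only $1/4$. \hfill$\blacksquare$
\end{remark}

\subsection{Instances with $d$ Interferers and $\lambda$ Local Conflicts}
Taking all the $x_{r,j}$ equal matches Proposition \ref{prop:lower} to
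within a constant factor.

\begin{corollary}\label{cor:worst}
For $0\le\lambda<d$ and every field $\F$,
\begin{equation}
\max\{\lambda+2,\rho_d\}\le B_\F(d,\lambda)\le
e\max\{\lambda+1,\rho_d\}.\label{eq:worst}
\end{equation}
If $d\to\infty$ and $\lambda=o(d/\ln d)$, then
\begin{equation}
B_\F(d,\lambda)=(1+o(1))\frac{d}{\ln d}.\label{eq:sharp}
\end{equation}
\end{corollary}
\begin{IEEEproof}
The lower bounds are given by Proposition \ref{prop:lower}. For
$0<x\le1/\rho_d$, set $x_{r,j}=x$ and $t=x(1-x)^\lambda$. Condition
\eqref{eq:cond1} holds because $G[S_r]$ has maximum degree at most
$\lambda$. Condition \eqref{eq:cond2} holds because, by \eqref{eq:rho},
\begin{equation}
(1-x)^{|S_r|}\ge(1-1/\rho_d)^d=1/\rho_d\ge t.
\end{equation}
Theorem \ref{thm:main} thus gives
$B_\F(d,\lambda)\le x^{-1}(1-x)^{-\lambda}$. For
$x=1/\max\{\lambda+1,\rho_d\}$ we have $(1-x)^\lambda\ge1/e$, which
proves \eqref{eq:worst}. For $x=1/\rho_d$ we have
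$(1-x)^\lambda\ge1-\lambda/\rho_d$, which proves \eqref{eq:sharp}.
\end{IEEEproof}

\begin{remark}
When $\lambda+1\ge\rho_d$, we obtain
$\lambda+2\le B(d,\lambda)\le e(\lambda+1)$. In this range the
worst-case rate of the scheme is within a factor $e$ of that of
arbitrary codes. For smaller $\lambda$, the matching lower bound
$\rho_d$ is proved only for linear codes. \hfill$\blacksquare$
\end{remark}

We next consider two special cases.

\subsection{Unicast with Symmetric Side Information}
Let $H$ be a graph on $[K]$, and let receiver $i$ request message $i$
and suffer interference from its neighbors in $H$. The linear broadcast
rate of this instance is the fractional Haemers bound of the complement
of $H$ \cite{BukhCox}. The conflict graph is $H$, and the degree of $j$
in $H[S_i]$ is the number of triangles containing the edge $\{i,j\}$.
Corollary \ref{cor:worst} therefore gives the following.

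\begin{corollary}\label{cor:graph}
If $H$ has maximum degree $d\ge1$ and each edge lies in at most
$\lambda<d$ triangles, then $\beta_\F\le e\max\{\lambda+1,\rho_d\}$ for
every field $\F$.
\end{corollary}

\begin{remark}
For $\lambda\le\zeta d$, this rate is at most $(e\zeta+o(1))d$, and only
the common neighbors of adjacent vertices have to be limited. For
$\lambda$ of order $d/\ln d$, the rate is $O(d/\ln d)$, compared with
$O(d/\ln\ln d)$ from the coloring in \cite{AKS}. Our codes do not come
from colorings, so the corollary gives no bound on the chromatic number.
\hfill$\blacksquare$
\end{remark}

\subsection{Wireless Networks with Only Topological Knowledge}
Suppose that each message has its own single-antenna transmitter, and
that receiver $r$ observes
\begin{equation}
Y_r=h_{r,i(r)}X_{i(r)}+\sum_{j\in S_r}h_{r,j}X_j+Z_r,
\end{equation}
where $Z_r$ is Gaussian noise. As in \cite{JafarTIM}, the gains are
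nonzero, constant in time, and known only to the receivers. Let the
transmitters use an $(N,T)$ linear code over $\mathbb{C}$ as their
precoders over $N$ slots. The gains do not change the column spaces, so
by \eqref{eq:decode} each receiver can zero-force its interference and
recover $T$ streams.

\begin{corollary}
If the sets $S_r$ form a $(d,\lambda)$-instance, the symmetric DoF of
this network is at least $1/(e\max\{\lambda+1,\rho_d\})$. It is at least
$(1-o(1))(\ln d)/d$ when $d\to\infty$ and $\lambda=o(d/\ln d)$.
\end{corollary}

\section{Interference Alignment for Random Groupcast Instances}\label{sec:random}
In this section, we show that the gain of the scheme is typical, and
that it cannot be obtained with short codes. We again start with a lower
bound.

Its proof counts zero patterns, as was done for unicast instances in
\cite{ABGMM}. The zero pattern of a list of polynomials at a point is
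the set of those that vanish there. We use the following result of
\cite{RBG}: over any field, $P$ polynomials of degree at most $D$ in $v$
variables have at most $\binom{PD+v}{v}\le(PD+1)^v$ zero patterns.

\begin{proposition}\label{prop:short}
Let $\F$ be a field, let $\eta\in(0,1)$, and let $T_0$ be a positive
integer with
\begin{equation}
\eta k\ge2T_0^3(d+1)^2\ln(8K).\label{eq:many}
\end{equation}
With probability at least $1-T_0e^{-\eta kK/2}$, every $(N,T)$ linear
code over $\F$ for $\mathcal{R}(K,k,d)$ with $T\le T_0$ has
$N/T>(1-\eta)(d+1)$.
\end{proposition}
\begin{IEEEproof}
Fix $T\le T_0$, and put $D=T(d+1)$ and $N=\lfloor(1-\eta)D\rfloor$. It
suffices to exclude this value of $N$, since shorter codes can be padded
with zero rows. We may assume $N\ge1$.

Fix matrices ${\bf V}_1,\ldots,{\bf V}_K\in\F^{N\times T}$. Call a pair
$(i,S)$, with $|S|=d$ and $i\notin S$, {\it good} if a receiver with
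request $i$ and interference set $S$ would satisfy \eqref{eq:decode}. In
a set $A$ of $d+1$ messages, the spaces $V_i$ for which
$(i,A\setminus\{i\})$ is good have dimension $T$, and their sum is
direct. There are thus at most $N/T$ of them. Let $p_i$ be the fraction
of sets $S$ for which $(i,S)$ is good. Averaging over $A$ gives
\begin{equation}
\frac1K\sum_{i=1}^Kp_i\le\frac{N}{T(d+1)}\le1-\eta.
\end{equation}
By the inequality of arithmetic and geometric means, the probability
that all $kK$ receivers have good pairs is
\begin{equation}
\prod_{i=1}^Kp_i^k\le(1-\eta)^{kK}\le e^{-\eta kK}.\label{eq:fixed}
\end{equation}

This event depends on the matrices only through their set of good pairs.
That set is determined by the zero pattern of the minors of all matrices
${\bf V}_A$ with $1\le|A|\le d+1$. There are at most $K^{d+1}$ such
matrices, each with at most $4^D$ minors. Hence there are $P\le(4K)^D$
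polynomials, of degree at most $D$, in $KNT\le KTD$ variables. Since
$PD+1\le(8K)^D$, the number of possible sets of good pairs is at most
\begin{equation}
\exp\left(KTD^2\ln(8K)\right)\le e^{\eta kK/2},\label{eq:count}
\end{equation}
where we used \eqref{eq:many}. Multiplying \eqref{eq:fixed} by
\eqref{eq:count} and summing over $T\le T_0$ proves the claim.
\end{IEEEproof}

\begin{remark}
Applied to $\overline{\F}$, Proposition \ref{prop:short} covers all
finite extensions of $\F$ simultaneously. Passing to a larger field of
the same characteristic therefore does not help. \hfill$\blacksquare$
\end{remark}

\subsection{Achievable Rate}
The next result shows that, for vector codes, the same rate is
achievable whether a message has one intended receiver or very many.

\begin{theorem}\label{thm:random}
Let $d\ge\ln^2K$ and $kd\le K/\ln^3K$. With high probability,
$\mathcal{R}(K,k,d)$ satisfies
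\begin{equation}
\beta_\F\le(1+o(1))\frac{d}{\ln d}
\end{equation}
for all fields $\F$.
\end{theorem}
\begin{IEEEproof}
Let $s=\lceil d/\ln^2d\rceil$. By Corollary \ref{cor:worst}, it suffices
to show that with high probability every $G[S_r]$ has maximum degree
less than $s$. For large $K$, the assumption $d\ge\ln^2K$ gives
$s\ge4\ln K$.

Put $\mu=K/\ln^3K$. The degree of a message $j$ in $G$ is at most $kd$
plus the number of interference sets containing $j$. The latter is
binomial with mean $kd\le\mu$. By the Chernoff bound, $G$ has maximum
degree at most $3\mu$, except with probability at most $Ke^{-\mu/3}$.

Let $G_r$ be the conflict graph generated by the receivers other than
$r$. It is a subgraph of $G$ and is independent of $S_r$. Every edge
generated by $r$ contains $i(r)\notin S_r$, so $G[S_r]=G_r[S_r]$.
Condition on any $G_r$ of maximum degree at most $3\mu$, and fix
$j\in[K]$. The probability that $S_r$ contains at least $s$ neighbors of
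$j$ in $G_r$ is at most
\begin{equation}
\binom{\lfloor3\mu\rfloor}{s}\left(\frac{d}{K-1}\right)^s
\le\left(\frac{3e\mu\ln^2d}{K-1}\right)^s\le e^{-s}
\end{equation}
for large $K$. Here $e^{-s}\le K^{-4}$, and there are $kK^2\le K^3$
pairs $(r,j)$. The total probability of failure is thus at most
$Ke^{-\mu/3}+1/K$, which tends to zero.
\end{IEEEproof}

\subsection{Vector Codes vs Scalar Codes}
The conditions of Proposition \ref{prop:short} and Theorem
\ref{thm:random} can be met together.

\begin{corollary}\label{cor:gain}
Fix a field $\F$, and let $d=\lfloor K^{1/8}\rfloor$ and
$k=\lfloor K^{3/4}\rfloor$. With high probability, $\mathcal{R}(K,k,d)$
has $\beta_\F\le(8+o(1))d/\ln K$, while every linear code for it over
$\overline{\F}$ with sub-packetization at most $K^{1/8}$ has rate at
least $(1-o(1))d$.
\end{corollary}
\begin{IEEEproof}
The first claim follows from Theorem \ref{thm:random}. For the second,
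apply Proposition \ref{prop:short} over $\overline{\F}$ with
$T_0=\lfloor K^{1/8}\rfloor$ and $\eta=1/\ln K$. The two sides of
\eqref{eq:many} are of order $K^{3/4}/\ln K$ and $K^{5/8}\ln K$,
respectively, so it holds for large $K$.
\end{IEEEproof}

\begin{remark}
An unbounded gain already appears with polylogarithmically many
receivers per message. Take $d=\lceil\ln^2K\rceil$ and
$k=\lceil\ln^7K\rceil$. The same argument, with $T_0=1$, shows that
vector codes outperform scalar linear codes by a factor of at least
$(2-o(1))\ln\ln K$ with high probability. \hfill$\blacksquare$
\end{remark}

\section{Conclusion}\label{sec:conclusion}
We have given a condition, checked separately at each receiver, under
which interference can be aligned throughout an index coding instance.
It determines the worst-case linear broadcast rate with $d$ interferers
and $\lambda$ local conflicts to within a factor $e$, and asymptotically
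when $\lambda=o(d/\ln d)$. It also shows that vector linear codes can
outperform scalar linear codes by a logarithmic factor on random
groupcast instances.

Several questions remain. We do not know whether the rate in Theorem
\ref{thm:random} is optimal, or whether any gain is possible on random
unicast instances. The sub-packetization of our codes is at least
exponential in the number of cliques of the conflict graph, while
Proposition \ref{prop:short} only forces polynomial growth. It would
also be of interest to decide whether nonlinear codes can improve on
$d/\ln d$ in the worst case.

\appendices
\section{Proof of Lemma \ref{lem:lll}}\label{app:lll}
We follow the induction of \cite{QLLL}. For $A\subseteq S$ and
$j\in S\setminus A$, let
\begin{equation}
\delta(j|A)=\kappa(A)-\kappa(A\cup\{j\}).
\end{equation}
This is the dimension of the image of $V_j$ in $E/V_A$, divided by
$\dim E$. In particular,
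\begin{equation}
\delta(j|A)\le\delta(j|A')\quad\text{if }A'\subseteq A.
\label{eq:submod}
\end{equation}

Suppose that $A'$ contains neither $j$ nor a neighbor of $j$. Then no
clique contains both $j$ and a member of $A'$. Writing
$E=E^{(j)}\otimes E'$, we have $V_j=U_j\otimes E'$ and
$V_{A'}=E^{(j)}\otimes L$ for some $L\subseteq E'$. The image of $V_j$
in $E/V_{A'}=E^{(j)}\otimes(E'/L)$ is $U_j\otimes(E'/L)$. Hence
\begin{equation}
\delta(j|A')\le t\,\kappa(A').\label{eq:indep}
\end{equation}

We prove by induction on $|A|$ that
\begin{equation}
\kappa(A\cup\{j\})\ge(1-x_j)\kappa(A)\label{eq:step}
\end{equation}
for all $j\in S\setminus A$. Let $A'$ be the set of members of $A$ that
are not adjacent to $j$. Add the members of $A\setminus A'$ to $A'$ one
at a time. Each addition is made to a set smaller than $A$, so the
induction hypothesis gives
\begin{equation}
\kappa(A)\ge\kappa(A')\prod_{l\in A\setminus A'}(1-x_l)
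\ge\kappa(A')\prod_{l\sim j}(1-x_l).
\end{equation}
This needs no hypothesis when $A'=A$, which includes the base case
$A=\emptyset$. By \eqref{eq:submod}, \eqref{eq:indep} and the assumption
of the lemma,
\begin{equation}
\delta(j|A)\le x_j\kappa(A')\prod_{l\sim j}(1-x_l)\le x_j\kappa(A),
\end{equation}
which is \eqref{eq:step}. Starting from $\kappa(\emptyset)=1$ and adding
the vertices of $S$ one at a time proves the lemma.

\end{document}
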